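\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[A Short Proof of the Semi-Random Subgraph Threshold]{A Short Proof of
the Subgraph Threshold in the Semi-Random Graph and Hypergraph Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each round of the semi-random graph process, a player is handed a uniformly
random vertex out of $n$ and joins it to a vertex of her choice. Behague,
Marbach, Pra\l{}at and Ruci\'nski proved that she needs of order $n^{(d-1)/d}$
rounds to build a fixed graph, or uniform hypergraph, of degeneracy $d\ge2$.

We give a short proof of their theorem. An extremal choice of one vertex shows
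that a copy of the target graph forces $d$ of the random vertices to land in a
single directed ball of bounded radius. The union bound from the birthday
problem then finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{semi-random process} is a one-player game proposed by Peleg Michaeli
and first studied by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and
Stojakovi\'c~\cite{BHKPSS}. This note concerns the time it takes the player to
build a given small graph.

\subsection{Definitions}

Let $G_0$ be the edgeless graph on $[n]=\{1,\dots,n\}$. In round $i\ge1$, a
vertex $u_i\in[n]$ is drawn uniformly at random, independently of all earlier
rounds. Having seen it, the player picks a vertex $v_i$, and $G_i$ is obtained
from $G_{i-1}$ by adding the edge $e_i=u_iv_i$. Loops and parallel edges are
permitted, and the \emph{degree} of a vertex is the number of edges containing
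it. As is customary, we say that $u_i$ receives a {\bf square} and $v_i$ a
{\bf circle}. We regard $e_i$ as \emph{leading} from $u_i$ to $v_i$, and
directed walks refer to this orientation. A \emph{strategy} is a rule, possibly
randomized, for picking $v_i$ from the knowledge of $u_i$ and the earlier
rounds.

An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$,
and $a\gg b$ means $b=o(a)$. A function $\tau_H(n)$ is a \emph{threshold} for
building a graph $H$ if
\begin{itemize}
\item[(a)] under some strategy, $G_t$ a.a.s.\ contains a copy of $H$ whenever
$t\gg\tau_H(n)$, and
\item[(b)] under every strategy, $G_t$ a.a.s.\ contains no copy of $H$ whenever
$t=o(\tau_H(n))$.
\end{itemize}

\subsection{Main Result}

The \emph{degeneracy} of $H$ is the maximum of the minimum degree $\delta(F)$
over all non-empty subgraphs $F\subseteq H$. The following upper bound goes
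back to the first paper on the process.

\begin{theorem}[{\cite[Theorem~1.10]{BHKPSS}}]\label{thm:upper}
For every fixed graph $H$ of degeneracy $d\ge1$ there is a strategy under which
$G_t$ a.a.s.\ contains a copy of $H$ whenever $t\gg n^{(d-1)/d}$.
\end{theorem}

A matching lower bound was obtained in~\cite{BHKPSS} for cliques, and
conjectured in general. Behague, Marbach, Pra\l{}at and Ruci\'nski settled the
conjecture, and it is their theorem that we prove anew.

\begin{theorem}[\cite{BMPR}]\label{thm:lower}
Let $H$ be a fixed graph of degeneracy $d\ge2$ and let $t=o(n^{(d-1)/d})$.
Under every strategy, $G_t$ a.a.s.\ contains no copy of $H$.
\end{theorem}

The two theorems together locate the threshold. (For $d=1$, condition~(b) is
trivial.)

\begin{corollary}[\cite{BMPR}]
A fixed graph $H$ of degeneracy $d\ge1$ has threshold $\tau_H=n^{(d-1)/d}$.
\end{corollary}

\subsection{Background}

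The proof of Theorem~\ref{thm:lower} in~\cite{BMPR} fixes an order and an
orientation of $E(H)$ and recursively defines a weight function on $V(H)$. An
induction through auxiliary graphs with loops shows that the weights are at
least the minimum degree. A double induction, on edges and on distances, bounds
the expected number of images of a vertex in terms of its weight. Finally, the
games for the different orders and orientations are coupled. We know of no other
proof of the general case.

Two ideas of~\cite{BMPR} remain essential here: one should follow directed paths
while keeping track of when edges appear, and such paths cannot spread far
because out-degrees are small. What is new is the extremal argument of
Lemma~\ref{lem:det}, which locates all $d$ of the required coincidences around
one vertex. It makes the weight function, the three inductions and the coupling
unnecessary. A forerunner for $d=2$ is the observation, used by Gao and
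Koerts~\cite{GK}, that a cycle forces a square onto a vertex that has already
been used.

Among related results, cliques of growing order are treated in~\cite{GKP} and
spanning graphs of bounded degree in~\cite{BGHK}. Small subgraphs have also been
studied when the player must move before seeing the square~\cite{GK}, and when
her circle must come from a random list~\cite{AK}.

\subsection{Hypergraphs}

For $s\ge2$, the $s$-uniform process $G_t^{(s)}$ of~\cite{BMPR} is defined in
the same way, except that the player completes the square $u_i$ to an edge $e_i$
by choosing $s-1$ further vertices. (This is the case $r=1$ of a model with $r$
random vertices per round.) The definitions of degree, degeneracy and threshold
are unchanged, and so is the answer.

\begin{theorem}[\cite{BMPR}]\label{thm:hyper}
Let $s\ge2$ and let $H$ be a fixed $s$-uniform hypergraph of degeneracy $d\ge1$.
\begin{itemize}
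\item[(a)] There is a strategy under which $G_t^{(s)}$ a.a.s.\ contains a copy
of $H$ whenever $t\gg n^{(d-1)/d}$.
\item[(b)] If $t=o(n^{(d-1)/d})$, then under every strategy $G_t^{(s)}$ a.a.s.\
contains no copy of $H$.
\end{itemize}
\end{theorem}

\subsection{Organization}

Section~\ref{sec:graphs} deals with graphs and Section~\ref{sec:hyper} with
hypergraphs. No result from the literature is used in either.
Section~\ref{sec:open} contains two questions.

\section{Proofs for graphs}\label{sec:graphs}

\subsection{Outline}

The whole proof of Theorem~\ref{thm:lower} is in Subsection~\ref{sec:lower},
which can be read on its own. Subsections~\ref{sec:useful}
and~\ref{sec:upper} recall the known proof of Theorem~\ref{thm:upper}, in a form
that also covers hypergraphs.

\subsection{Useful Lemma}\label{sec:useful}

The upper bound rests on a standard form of the birthday problem.

\begin{lemma}\label{lem:birthday}
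Fix $d,k\ge1$, let $m\le n$ satisfy $m\gg n^{(d-1)/d}$, and let $W\subseteq[n]$
with $|W|\le k$. Then a.a.s.\ some vertex outside $W$ receives exactly $d$ out
of $m$ independent uniform squares.
\end{lemma}

\begin{proof}
Let $X$ count such vertices. A given vertex receives exactly $d$ squares with
probability $p=\binom md n^{-d}(1-1/n)^{m-d}=\Theta((m/n)^d)$, so
$\E X=(n-|W|)p\to\infty$. Two given vertices both do so with probability
\[
\binom md\binom{m-d}{d}n^{-2d}(1-2/n)^{m-2d}\le p^2(1-1/n)^{-2d}.
\]
By Chebyshev's inequality, $\Prob(X=0)\le 1/\E X+(1-1/n)^{-2d}-1=o(1)$.
\end{proof}

\subsection{Upper Bound}\label{sec:upper}

The strategy below is that of~\cite{BHKPSS,BMPR}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Delete vertices of minimum degree from $H$ one at a time, and list them in
reverse order as $x_1,\dots,x_k$. Each $x_\ell$ is then the last vertex of at
most $d$ edges. The player builds an embedding $\phi$ of $H$ in $k$ phases.

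When phase $\ell$ begins, $\phi$ embeds $H[\{x_1,\dots,x_{\ell-1}\}]$, with
image $W$, say. Let $f_1,\dots,f_h$, where $h\le d$, be the edges of $H$ whose
last vertex is $x_\ell$. If a vertex $u\notin W$ receives its $a$th square of
the phase and $a\le h$, the player adds the edge
$\{u\}\cup\phi(f_a\setminus\{x_\ell\})$. Otherwise she moves arbitrarily. The
phase ends as soon as some $u\notin W$ has received $d$ squares during it, and
setting $\phi(x_\ell)=u$ extends the embedding.

Whatever the past, Lemma~\ref{lem:birthday} shows that a phase a.a.s.\ lasts at
most $m=\min\{\lfloor t/k\rfloor,n\}$ rounds. So a.a.s.\ all $k$ phases are over
by time $t$.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

Fix integers $d,k\ge1$ and an arbitrary strategy. For $x\in[n]$, let the
\emph{ball} $B_i(x)$ be the set of vertices that can be reached from $x$ by a
directed walk of length at most $k$ in $G_i$. Walks of length zero are allowed
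throughout, so $x\in B_i(x)$. We say that
\[
\text{round $i$ \emph{hits} $x$\quad if\quad} u_i\in B_{i-1}(x).
\]

For example, a cyclically oriented $C_4$ can be built without two squares ever
sharing a vertex. However, if $k\ge4$ and the last edge of the cycle leads to
$x$, then $x$ is hit twice: once by its own square, and once by the square of
the last edge. The first lemma, which is deterministic, says that something
similar always happens.

\begin{lemma}\label{lem:det}
If $G_t$ has a non-empty subgraph $F$ with at most $k$ vertices and
$\delta(F)\ge d$, then some vertex is hit at least $d$ times in the first $t$
rounds.
\end{lemma}

\begin{proof}
For $x\in V(F)$, let $I(x)$ be the set of rounds $i$ such that $e_i\in E(F)$ and
there is a directed walk from $x$ to $u_i$ in $F\cap G_{i-1}$. A shortest such
walk has length less than $k$, so every round in $I(x)$ hits $x$. Choose
$x\in V(F)$ to maximize
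\[
\sum_{i\in I(x)}2^i .
\]
We claim that $j\in I(x)$ for every edge $e_j$ of $F$ containing $x$. This gives
$|I(x)|\ge d$, as required.

Suppose that $x\in e_j\in E(F)$ but $j\notin I(x)$, and put $y=u_j$. The walk of
length zero shows that $j\in I(y)$. Hence $y\ne x$, and $e_j$ leads from $y$ to
$x$. If $i\in I(x)$ and $i>j$, then $e_j$ is in $F\cap G_{i-1}$ and can be
placed in front of the walk from $x$ to $u_i$, so $i\in I(y)$. Thus, replacing
$x$ by $y$ adds the term $2^j$ to the sum and can remove only terms $2^i$ with
$i<j$. These total less than $2^j$, which contradicts the choice of $x$.
\end{proof}

The second lemma is the union bound for the birthday problem, with balls in
place of single vertices.

\begin{lemma}\label{lem:prob}
Let $C=d^k$. The probability that some vertex is hit at least $d$ times in the
first $t$ rounds is at most $n\binom td(C/n)^d$.
\end{lemma}

\begin{proof}
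Let $A_i(x)$ be the event that round $i$ hits $x$ and $|B_{i-1}(x)|\le C$. The
first $i-1$ rounds determine $B_{i-1}(x)$ and all the earlier events $A_j(x)$,
while $u_i$ is uniform and independent of those rounds. Conditioned on them,
$A_i(x)$ thus has probability at most $C/n$. Therefore
\begin{equation}\label{eq:product}
\Prob\bigl(A_{i_1}(x)\cap\dots\cap A_{i_d}(x)\bigr)\le (C/n)^d
\qquad\text{for all $x\in[n]$ and $i_1<\dots<i_d\le t$.}
\end{equation}

Now suppose that $T\le t$ is the first round in which some vertex, say $x$, is
hit for the $d$th time. A square on a vertex hits that vertex, so every vertex
of $G_{T-1}$ has at most $d-1$ squares, and hence at most $d-1$ out-neighbours.
Adding to a set all of its out-neighbours then multiplies its size by at most
$d$, so $|B_{i-1}(x)|\le d^k=C$ for all $i\le T$. Consequently, one of the
$n\binom td$ events in~\eqref{eq:product} occurs.
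\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=|V(H)|$. Any copy of $H$ contains a subgraph of minimum degree $d$, so
Lemmas~\ref{lem:det} and~\ref{lem:prob} give
\begin{equation}\label{eq:final}
\Prob(G_t\text{ contains a copy of }H)\le n\binom td\Bigl(\frac Cn\Bigr)^d
\le\frac{C^d}{d!}\cdot\frac{t^d}{n^{d-1}},
\end{equation}
which tends to $0$ when $t=o(n^{(d-1)/d})$.
\end{proof}

\section{Proofs for hypergraphs}\label{sec:hyper}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
The proof of Theorem~\ref{thm:upper} never uses the size of the edges, so it
proves~(a) as it stands.

For~(b), say that $e_i$ leads from $u_i$ to each of its other $s-1$ vertices,
and define directed walks, balls and hits accordingly. The proof of
Lemma~\ref{lem:det} holds word for word, because an edge $e_j$ containing
$x\ne u_j$ still leads from $u_j$ to $x$. In the proof of Lemma~\ref{lem:prob},
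a vertex with at most $d-1$ squares now has at most $(s-1)(d-1)$ out-neighbours.
Since $1+(s-1)(d-1)\le sd$, that lemma holds with $C=(sd)^k$. With this $C$ and
$k=|V(H)|$, inequality~\eqref{eq:final} holds for $G_t^{(s)}$, and (b) follows.
\end{proof}

\section{Open Problems}\label{sec:open}

Lemmas~\ref{lem:det} and~\ref{lem:prob} allow $k$ to depend on $n$, and they
treat all subgraphs on at most $k$ vertices simultaneously. Fix $d\ge2$ and
$\varepsilon>0$, and let $t\le n^{(d-1)/d-\varepsilon}$. If $k=o(\log n)$, then
$C=n^{o(1)}$, so a.a.s.\ $G_t$ has no subgraph of minimum degree at least $d$ on
at most $k$ vertices. For much larger $k$ our bound on the size of a ball is of
no use.

\begin{problem}
Given $d\ge3$ and $k=k(n)$, how many rounds does the player need to build some
graph with at most $k$ vertices and minimum degree at least $d$?
\end{problem}

Our argument also relies on each edge having a single random vertex, from which
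it can be directed. It does not address the following question
from~\cite{BMPR}, on which partial results appear in~\cite{BPR}.

\begin{problem}
What is the threshold for building a fixed $s$-uniform hypergraph when $r$
vertices of each edge are random, where $2\le r<s$?
\end{problem}

\end{document}
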